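\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{exttheo}{Theorem}
\renewcommand{\theexttheo}{\Alph{exttheo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Energy-critical waves on hyperbolic space]{Scattering and blow-up for energy-critical wave and Klein--Gordon equations on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

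\begin{abstract}
We study semilinear wave and Klein--Gordon equations on the hyperbolic space of dimension $3$, $4$ or $5$, for large data without symmetry. For the focusing energy-critical equation, we prove that every solution with energy below the ground state level either scatters or blows up in finite time. This level is given by the best constant in the hyperbolic Poincar\'e--Sobolev inequality and can lie strictly below the Euclidean one. For the defocusing equation all solutions scatter, which in the case of the shifted wave operator answers a question of R.~Shen. The results also hold for subcritical powers above the conformal one. The proofs combine induction on the energy with a virial identity along a family of horospheres, whose sign comes from a sharp anisotropic form of the Poincar\'e--Sobolev inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

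The hyperbolic space $\HH^n$ is the basic model for the effect of negative curvature on nonlinear waves. Its linear and small data theories are well developed \cite{Ta01,MeTa11,AnPiVa12,AnPi14}. For semilinear wave equations with large data, the available scattering results concern defocusing nonlinearities \cite{ShSt16,LaOhSh16,Sh16}. This article treats large data for both signs, up to and including the energy-critical power. The equation is
\begin{equation}
\label{NLW}
\partial_t^2u-\Delta u-\lambda u=\zeta|u|^{p-1}u,\qquad (u,\partial_tu)_{\restriction t=0}=(u_0,u_1),
\end{equation}
where $u$ is real-valued, $\Delta$ is the Laplace--Beltrami operator of $\HH^n$, and $\zeta=1$ (focusing) or $\zeta=-1$ (defocusing). We set $\rho=\frac{n-1}2$ and assume throughout that
\begin{equation}
\label{hyp}
3\le n\le 5,\qquad \lambda\le\rho^2,\qquad p>2,\qquad 1+\frac4{n-1}\le p\le p_c:=\frac{n+2}{n-2}.
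\end{equation}
The number $\rho^2$ is the bottom of the spectrum of $-\Delta$. Thus \eqref{NLW} includes the Klein--Gordon equation ($\lambda<0$), the wave equation ($\lambda=0$) and the shifted wave equation ($\lambda=\rho^2$).

Let $\HHH_\lambda$ be the completion of $C_c^\infty(\HH^n)$ for the norm
$$\|u\|_\lambda^2=\int_{\HH^n}\big(|\nabla u|^2-\lambda u^2\big)\,d\mu .$$
It equals $H^1(\HH^n)$ if $\lambda<\rho^2$, and is not contained in $L^2$ if $\lambda=\rho^2$. Equation \eqref{NLW} is locally well-posed in $\EEE=\HHH_\lambda\times L^2$. We write $\vec u=(u,\partial_tu)$, and denote by $I_{\max}=(T_-,T_+)$ the maximal interval of existence. The energy
$$E(\vec u)=\frac12\|\partial_tu\|_{L^2}^2+\frac12\|u\|_\lambda^2-\frac{\zeta}{p+1}\|u\|_{L^{p+1}}^{p+1}$$
is constant on $I_{\max}$. A solution \emph{scatters} forward in time if $T_+=\infty$ and $\|\vec u(t)-\vec u_L(t)\|_\EEE\to0$ as $t\to\infty$, for some solution $u_L$ of the linear equation.

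For $\zeta=-1$ and $p<p_c$, scattering was obtained by Shen and Staffilani \cite{ShSt16}. For $\zeta=-1$ and $p=p_c$, it was proved by Lawrie, Oh and Shahshahani \cite{LaOhSh16} when $n=3$ and $\lambda=0$, and by Shen \cite{Sh16} for radial solutions when $\lambda=\rho^2$. In \cite{Sh16} the nonradial case is left open and expected to hold. For $\zeta=1$, negative energy is known to force blow-up \cite{ShSt16}, but we are not aware of any scattering result for large data, even radial.

On $\RR^n$ the energy-critical equation
\begin{equation}
\label{NLW_Rn}
\partial_s^2V-\Delta_{\RR^n}V=\zeta|V|^{p_c-1}V
\end{equation}
is much better understood. Denote its energy by $E_{\RR^n}$. Let $W(\xi)=\big(1+\frac{|\xi|^2}{n(n-2)}\big)^{-\frac{n-2}2}$ be the ground state of the focusing equation, and $E_W=\frac1n\|\nabla W\|_{L^2}^2$ its energy. The next statement is due to Kenig and Merle \cite{KeMe08} for $\zeta=1$. For $\zeta=-1$, see \cite{ShaSt94,BaSh98,Na99}.

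\begin{exttheo}
\label{T:Rn}
Let $3\le n\le5$ and $\phi=(\phi_0,\phi_1)\in\dot H^1(\RR^n)\times L^2(\RR^n)$. If $\zeta=1$, assume that $E_{\RR^n}(\phi)<E_W$ and $\|\nabla\phi_0\|_{L^2}<\|\nabla W\|_{L^2}$. Then the solution of \eqref{NLW_Rn} with data $\phi$ is global, belongs to $L^{p_c}(\RR,L^{2p_c}(\RR^n))$ and scatters.
\end{exttheo}

Kenig and Merle also proved that the other solutions with energy below $E_W$ blow up. The corresponding dichotomy for the Euclidean Klein--Gordon equation is due to Ibrahim, Masmoudi and Nakanishi \cite{IbMaNa11}.

On $\HH^n$ the threshold comes from the Poincar\'e--Sobolev embedding $\HHH_\lambda\subset L^r$, valid for $2<r\le\frac{2n}{n-2}$ (see \cite{MaSa08}). Let $S_\lambda>0$ be the largest constant such that
\begin{equation}
\label{PS}
S_\lambda\|u\|_{L^{p+1}}^2\le\|u\|_\lambda^2\qquad\text{for all }u\in\HHH_\lambda,
\end{equation}
and define
$$N=S_\lambda^{\frac{p+1}{p-1}},\qquad E_*=\frac{p-1}{2(p+1)}N,\qquad \QQQ=\Big\{Q\in\HHH_\lambda:\ \|Q\|_\lambda^2=\|Q\|_{L^{p+1}}^{p+1}=N\Big\}.$$
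The elements of $\QQQ$ are the \emph{ground states}. They are extremizers of \eqref{PS}, and static solutions of the focusing equation with energy $E_*$. They exist if $p<p_c$. If $p=p_c$ there are two regimes \cite{MaSa08,BeFrLo08}. For $n\ge4$ and $\lambda>\frac{n(n-2)}4$, ground states exist and $E_*<E_W$. In the other cases $\QQQ$ is empty and $E_*=E_W$.

\begin{theo}[Focusing equation]
\label{T:main}
Assume \eqref{hyp} and $\zeta=1$. Let $(u_0,u_1)\in\EEE$ satisfy $E(u_0,u_1)<E_*$. Then $\|u_0\|_\lambda^2\ne N$, and the following holds.
\begin{enumerate}
\item\label{I:scatt} If $\|u_0\|_\lambda^2<N$, then $u$ is global and scatters as $t\to\pm\infty$. Its norm in $L^p(\RR,L^{2p})$ is bounded in terms of $n$, $p$, $\lambda$ and its energy.
\item\label{I:blow} If $\|u_0\|_\lambda^2>N$, then $T_-$ and $T_+$ are finite.
\end{enumerate}
\end{theo}

\begin{theo}[Defocusing equation]
\label{T:defoc}
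Assume \eqref{hyp} and $\zeta=-1$. Then every solution with data in $\EEE$ is global and scatters as $t\to\pm\infty$. Its norm in $L^p(\RR,L^{2p})$ is bounded in terms of $n$, $p$, $\lambda$ and its energy.
\end{theo}

The case $p=p_c$, $\lambda=\rho^2$ of Theorem \ref{T:defoc} is the statement expected in \cite{Sh16}.

When ground states exist, they show that the level $E_*$ in Theorem \ref{T:main} is optimal. In the region $\|u_0\|^2_\lambda\le N$ they are the only obstruction to scattering at that level.

\begin{theo}[Threshold energy]
\label{T:threshold}
Assume \eqref{hyp} and $\zeta=1$, and suppose that $p<p_c$ or $E_*<E_W$. Let $E(u_0,u_1)=E_*$ and $\|u_0\|^2_\lambda\le N$. Then $u$ is global. In each time direction, either $u$ scatters, or the distance in $\EEE$ from $\vec u(t)$ to $\QQQ\times\{0\}$ tends to zero.
\end{theo}

\begin{rema}
None of the theorems requires symmetry or additional decay. In particular, when $\lambda=\rho^2$ the blow-up statement does not assume $u_0\in L^2$.
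\end{rema}

\begin{rema}
The conditions $n\le5$ and $p>2$ come from the Cauchy theory and from Theorem \ref{T:Rn}. The condition $p\ge1+\frac4{n-1}$ is used in Lemma \ref{L:sign}. We make no claim for smaller powers. In dimension $3$ the range covered is $3\le p\le5$.
\end{rema}

We now describe the proofs. Scattering is shown by the compactness and rigidity method of \cite{KeMe08}. For a focusing equation on $\HH^n$, this method was carried out by Banica and Duyckaerts \cite{BaDu15}, who treated radial solutions of the energy-subcritical Schr\"odinger equation in dimensions $2$ and $3$. As in their work, the central problem is to show that a virial functional is positive below the ground state, although the equation has no scaling symmetry. They do so for the weight $d(x,0)^2$, by means of a Pohozaev identity for constrained minimizers of the functional.

We use a different virial identity, centered at a point of the boundary at infinity. In the half-space model, with coordinates $(z,y)\in\RR^{n-1}\times(0,\infty)$, it reads
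\begin{equation}
\label{virial_intro}
\frac d{dt}\int\partial_tu\,(y\partial_yu-\rho u)\,d\mu=\int|y\nabla_zu|^2\,d\mu-\zeta\rho\,\frac{p-1}{p+1}\int|u|^{p+1}\,d\mu .
\end{equation}
The quantity on the left is bounded by the square of the energy norm, so there is no need to localize it or to follow the position of the solution. The right-hand side is the derivative of the energy along the $L^2$-preserving dilations of the horospheres $\{y=\mathrm{const}\}$. These dilations are not isometries, but they multiply each term of the energy by an exact power. Optimizing \eqref{PS} over them gives a sharp anisotropic inequality, from which the sign of \eqref{virial_intro} follows up to the level $E_*$.

Multipliers with constant divergence were used on $\HH^n$, for defocusing equations, in \cite{IoSt09,ShSt16,Sh16}. Virial identities and dilations in only some of the variables are known in the Euclidean setting; see for instance \cite{Ma97,ArCa21}.

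In the compactness step we avoid a full profile decomposition by removing a single bubble, at a time when the solution is not small in $L^{p+1}$. This is Bourgain's induction on the energy \cite{Bo99}. Bubbles that shrink to a point are compared with solutions of \eqref{NLW_Rn}, as in \cite{IoPaSt12,LaOhSh16}. Blow-up follows from the concavity method \cite{Le74,PaSa75}.

Section \ref{S:Cauchy} contains the Cauchy theory and the trapping argument. The critical solution is constructed in Section \ref{S:critical}. In Section \ref{S:rigidity} we study \eqref{virial_intro} and prove Theorem \ref{T:main} \eqref{I:scatt} and Theorems \ref{T:defoc} and \ref{T:threshold}. Theorem \ref{T:main} \eqref{I:blow} is proved in Section \ref{S:blowup}.

\section{Local well-posedness and trapping}
\label{S:Cauchy}

\subsection{Notation and the half-space model}
We identify $\HH^n$ with the set of points $x=(z,y)\in\RR^{n-1}\times(0,\infty)$, with metric $y^{-2}|dx|^2$ and measure $d\mu=y^{-n}dx$. We set $o=(0,1)$. The maps
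$$h(z,y)=(z_0+y_0z,\,y_0y),\qquad (z_0,y_0)\in\HH^n,$$
form a group $\GG$ of isometries that acts transitively on $\HH^n$. These are the only isometries that we use.

The operator
$$D=y\partial_y-\rho$$
is skew-symmetric in $L^2(d\mu)$, and
\begin{equation}
\label{Laplacian}
\Delta=y^2(\partial_y^2+\Delta_z)-(n-2)y\partial_y=D^2+y^2\Delta_z-\rho^2 .
\end{equation}
Define
$$A(u)=\|y\nabla_zu\|_{L^2}^2,\qquad B(u)=\|Du\|_{L^2}^2+(\rho^2-\lambda)\|u\|_{L^2}^2,\qquad P(u)=\|u\|_{L^{p+1}}^{p+1},$$
where the last term of $B$ is omitted if $\lambda=\rho^2$. These three quantities are invariant under $\GG$. By \eqref{Laplacian} and density,
\begin{equation}
\label{AB}
\|u\|_\lambda^2=A(u)+B(u)\qquad\text{for all }u\in\HHH_\lambda .
\end{equation}
We also have the pointwise bound
\begin{equation}
\label{gradient}
|\nabla u|\le|y\nabla_zu|+|Du|+\rho|u|,
\end{equation}
so that $\HHH_\lambda$ embeds continuously in $H^1_{\rm loc}$.

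We write $f(u)=|u|^{p-1}u$ and $\|(u_0,u_1)\|_\EEE^2=\|u_0\|_\lambda^2+\|u_1\|_{L^2}^2$. For an interval $I$, we set $Y(I)=L^p(I,L^{2p}(\HH^n))$. Constants may depend on $n$, $p$ and $\lambda$. We do not relabel subsequences.

\subsection{Linear estimates}
Consider the equation
\begin{equation}
\label{LW}
\partial_t^2u-\Delta u-\lambda u=F,\qquad \vec u(0)=(u_0,u_1).
\end{equation}
Let $W^{s,q}=(1-\Delta)^{-s/2}L^q(\HH^n)$.

\begin{theorem}
\label{T:linear}
Let $n\ge3$ and $\lambda\le\rho^2$, and let $u$ solve \eqref{LW} on an interval $I\ni0$.
\begin{enumerate}
\item If $2<a,b<\infty$ and $\frac1a+\frac nb\ge\frac n2-1$, then, with $C$ independent of $I$,
\begin{equation}
\label{Strichartz}
\|u\|_{L^a(I,L^b)}+\sup_{t\in I}\|\vec u(t)\|_\EEE\le C\big(\|(u_0,u_1)\|_\EEE+\|F\|_{L^1(I,L^2)}\big).
\end{equation}
\item If $F=0$ and $q=\frac{2n}{n+2}$, then for $t\neq 0$,
\begin{equation}
\label{dispersion}
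\|u(t)\|_{L^{\frac{2n}{n-2}}}\le C|t|^{-\frac{n-1}n}\big(\|u_0\|_{W^{1+\frac1n,q}}+\|u_1\|_{W^{\frac1n,q}}\big).
\end{equation}
\end{enumerate}
\end{theorem}

For $\lambda<\rho^2$, both estimates are contained in \cite{AnPi14}. For $\lambda=\rho^2$, \eqref{Strichartz} is proved in \cite[Section 3]{Sh16} and \eqref{dispersion} is contained in \cite[Section 5]{AnPiVa12}. These references give a faster decay than \eqref{dispersion} for $|t|\ge1$, which we do not need.

Since $2<p\le p_c$, the pair $(p,2p)$ is allowed in \eqref{Strichartz}. For small $\alpha>0$, define $(a,b)$ by
$$\frac1p=\frac{1-\alpha}a,\qquad \frac1{2p}=\frac\alpha{p+1}+\frac{1-\alpha}b .$$
This pair is allowed too. Indeed, if $p=p_c$ it satisfies $\frac1a+\frac nb=\frac n2-1$, and if $p<p_c$ the required inequality is strict at $\alpha=0$. We fix such an $\alpha$. By H\"older's inequality, solutions of \eqref{LW} satisfy, for every interval $I'\subset I$,
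\begin{equation}
\label{interpolation}
\|u\|_{Y(I')}\le C\|u\|_{L^\infty(I',L^{p+1})}^\alpha\big(\|(u_0,u_1)\|_\EEE+\|F\|_{L^1(I,L^2)}\big)^{1-\alpha}.
\end{equation}

\subsection{Cauchy theory}
A solution of \eqref{NLW} on $I$ is a function $u$ such that $\vec u\in C^0(I,\EEE)$, $u\in Y(I')$ for all compact $I'\subset I$, and Duhamel's formula holds. H\"older's inequality gives
\begin{equation}
\label{Holder}
\|f(u)-f(v)\|_{L^1(I,L^2)}\le C\big(\|u\|_{Y(I)}+\|v\|_{Y(I)}\big)^{p-1}\|u-v\|_{Y(I)} .
\end{equation}
The next two propositions are the usual consequences of \eqref{Strichartz} and \eqref{Holder}. They are obtained by contraction, and by dividing time into intervals on which the $Y$ norm is small (see \cite[Section 4]{Sh16} and \cite{KeMe08}).

\begin{prop}
\label{P:LWP}
For all data in $\EEE$, equation \eqref{NLW} has a unique maximal solution. If $\|u\|_{Y([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters forward in time, and similarly for negative times. For small data, $\|u\|_{Y(\RR)}\le C\|\vec u(0)\|_\EEE$.
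\end{prop}

\begin{prop}[Perturbation]
\label{P:perturbation}
For each $K>0$ there are $\delta_0,C_K>0$ with the following property. Let $I\ni0$ be an interval. Let $\tilde u$ solve \eqref{LW} on $I$, with data in $\EEE$ and source $\zeta f(\tilde u)+e$, and assume
$$\|\tilde u\|_{Y(I)}\le K,\qquad \delta:=\|e\|_{L^1(I,L^2)}+\|(u_0,u_1)-\vec{\tilde u}(0)\|_\EEE\le\delta_0 .$$
Then the solution $u$ of \eqref{NLW} exists on $I$, and
$\|u-\tilde u\|_{Y(I)}+\sup_I\|\vec u-\vec{\tilde u}\|_\EEE\le C_K\delta$.
\end{prop}

The energy is conserved. Indeed, since $f(u)\in L^1_{\rm loc}L^2$, the functions $\frac12\|\vec u\|_\EEE^2$ and $\frac{\zeta}{p+1}P(u)$ are locally absolutely continuous in time, and both have derivative $\zeta\int f(u)\partial_tu\,d\mu$.

\begin{lemma}
\label{L:small}
For each $K>0$ there is $\eta(K)>0$ such that every solution of \eqref{NLW} on an interval $I$ with $\sup_I\|\vec u\|_\EEE\le K$ and $\sup_I\|u\|_{L^{p+1}}\le\eta(K)$ satisfies $\|u\|_{Y(I)}\le1$.
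\end{lemma}

\begin{proof}
Let $t_0\in I$ and $m(t)=\|u\|_{Y([t_0,t])}$. By \eqref{interpolation}, $m\le C\eta^\alpha(K+m^p)^{1-\alpha}$. If $C\eta^\alpha(K+1)^{1-\alpha}<1$, the continuous function $m$, which vanishes at $t_0$, cannot reach the value $1$. As $t_0$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Trapping}
The following argument goes back to \cite{PaSa75}. Its form for the Poincar\'e--Sobolev inequality is taken from \cite[Section 2]{BaDu15}.

\begin{lemma}
\label{L:trapping}
Let $\zeta=1$, and let $(u_0,u_1)\in\EEE$ satisfy $\|u_0\|_\lambda^2\le N$. Then $P(u_0)\le\|u_0\|_\lambda^2$, and
\begin{equation}
\label{coercive}
E(u_0,u_1)\ge\frac12\|u_1\|_{L^2}^2+\frac{p-1}{2(p+1)}\|u_0\|_\lambda^2 .
\end{equation}
If moreover $\|u_0\|_\lambda^2=N$ and $E(u_0,u_1)\le E_*$, then $u_1=0$, $u_0\in\QQQ$ and $E(u_0,u_1)=E_*$.
\end{lemma}

\begin{proof}
By \eqref{PS}, $P(u_0)\le N^{-\frac{p-1}2}\|u_0\|_\lambda^{p+1}\le\|u_0\|_\lambda^2$, and \eqref{coercive} follows. If $\|u_0\|_\lambda^2=N$, then
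$$E(u_0,u_1)=E_*+\frac12\|u_1\|_{L^2}^2+\frac{N-P(u_0)}{p+1},$$
which gives the last assertion.
\end{proof}

Inequality \eqref{coercive} is trivially true on all of $\EEE$ when $\zeta=-1$. To treat the two signs together, we set
\begin{align*}
E_{\max}&=E_*,&\KKK&=\big\{(u_0,u_1)\in\EEE:\ E(u_0,u_1)\le E_*,\ \|u_0\|_\lambda^2\le N\big\}&&\text{if }\zeta=1,\\
E_{\max}&=\infty,&\KKK&=\EEE&&\text{if }\zeta=-1.
\end{align*}
The set $\KKK$ is closed. It is also invariant under the flow. Indeed, for $\zeta=1$, a solution leaving $\KKK$ would satisfy $\|u(t)\|_\lambda^2=N$ at some time, and would then be a ground state at rest by Lemma \ref{L:trapping}. Ground states are bounded by elliptic regularity, so they are solutions in the above sense, and uniqueness would force $u$ to be static.

We call a solution \emph{trapped} if it takes its values in $\KKK$. By \eqref{coercive}, a trapped solution satisfies
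\begin{equation}
\label{bound}
\sup_{t\in I_{\max}}\|\vec u(t)\|_\EEE^2\le\frac{2(p+1)}{p-1}E(\vec u).
\end{equation}

\section{Construction of a critical solution}
\label{S:critical}

For $0\le E<E_{\max}$, let $\Theta(E)$ be the supremum of $\|u\|_{Y(I_{\max})}$ over all trapped solutions with energy at most $E$. By \eqref{bound} and Proposition \ref{P:LWP}, $\Theta(E)$ is finite for small $E$. Define
$$E_c=\sup\big\{E<E_{\max}:\ \Theta(E)<\infty\big\}\in(0,E_{\max}].$$
Theorem \ref{T:main} \eqref{I:scatt} and Theorem \ref{T:defoc} follow from the equality $E_c=E_{\max}$, which is our goal.

\subsection{Euclidean bubbles}
\label{SS:Euclid}
In this subsection $p=p_c$, and $(\eps_k)_k$ is a sequence of positive numbers tending to $0$. Let $\BBB=\{|x-o|<\frac14\}$, where $|\cdot|$ is the Euclidean norm. Fix a smooth function $\chi$, with values in $[0,1]$, equal to $1$ on $\BBB$ and compactly supported in $\{|x-o|<\frac12\}$. For functions $u$ on $\RR\times\HH^n$ and $V$ on $\RR\times\RR^n$, set
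$$R_ku(s,\xi)=\eps_k^{\frac{n-2}2}u(\eps_ks,o+\eps_k\xi),\qquad T_kV(t,x)=\eps_k^{-\frac{n-2}2}\chi(x)\,V\Big(\frac t{\eps_k},\frac{x-o}{\eps_k}\Big).$$
The same formulas apply to functions that do not depend on time. For Cauchy data, we let $R_k(u_0,u_1)=(R_ku_0,\eps_kR_ku_1)$ and $T_k(\phi_0,\phi_1)=(T_k\phi_0,\eps_k^{-1}T_k\phi_1)$.

The hyperbolic and Euclidean metrics are comparable on $\{|x-o|<\frac12\}$. By scaling and the Sobolev inequality, the operators
$$T_k:\dot H^1\times L^2\to\EEE,\qquad T_k:L^pL^{2p}\to Y(\RR),\qquad \eps_k^{-2}T_k:L^1L^2\to L^1L^2$$
are bounded uniformly in $k$. Conversely, on the balls $\{|\xi|<\frac1{2\eps_k}\}$, which exhaust $\RR^n$, we have
\begin{equation}
\label{R_bounds}
\begin{gathered}
\|\nabla R_ku_0\|_{L^2}+\|R_ku_0\|_{L^{p+1}}+\|\eps_kR_ku_1\|_{L^2}\le C\|(u_0,u_1)\|_\EEE,\\
\|R_ku\|_{L^pL^{2p}}\le C\|u\|_{Y(\RR)} .
\end{gathered}
\end{equation}
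In the variable $\xi$, the operator $\eps_k^2(\Delta+\lambda)$ becomes
\begin{equation}
\label{rescaled}
(1+\eps_k\xi_n)^2\Delta_{\RR^n}-(n-2)\eps_k(1+\eps_k\xi_n)\partial_{\xi_n}+\eps_k^2\lambda ,
\end{equation}
whose coefficients converge in $C^\infty_{\rm loc}$ to those of $\Delta_{\RR^n}$. Finally, for $\phi\in\dot H^1\times L^2$,
\begin{equation}
\label{norms}
\|T_k\phi_0\|_\lambda\to\|\nabla\phi_0\|_{L^2},\qquad \|T_k\phi_0\|_{L^{p+1}}\to\|\phi_0\|_{L^{p+1}},\qquad \|\eps_k^{-1}T_k\phi_1\|_{L^2}\to\|\phi_1\|_{L^2}.
\end{equation}
This is a change of variables for test functions, and the general case follows by density. Inserting $T_kW$ in \eqref{PS}, we deduce
\begin{equation}
\label{comparison}
N\le\|\nabla W\|_{L^2}^2,\qquad E_*\le E_W .
\end{equation}

\begin{lemma}
\label{L:linear}
Let $\phi\in\dot H^1\times L^2$ and $F\in L^1(\RR,L^2(\RR^n))$. Let $V$ solve the Euclidean linear wave equation with data $\phi$ and source $F$. Let $V_k$ solve \eqref{LW} with data $T_k\phi$ and source $\eps_k^{-2}T_kF$. Then $\|V_k-T_kV\|_{Y(\RR)}\to0$.
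\end{lemma}

\begin{proof}
By \eqref{Strichartz} and its Euclidean counterpart, the maps $(\phi,F)\mapsto V_k-T_kV$ are uniformly bounded with values in $Y(\RR)$. We may therefore assume that $\phi$ and $F$ are smooth and compactly supported, with $F(s)=0$ for $|s|\ge s_0$. Let $T\ge2s_0$.

For $|t|\le T\eps_k$ and $k$ large, finite speed of propagation shows that the cutoff $\chi$ plays no role in $T_kV$. By \eqref{rescaled}, on this time interval $V_k-T_kV$ solves \eqref{LW} with zero data and a source of size $O_T(\eps_k)$ in $L^1L^2$. Hence it tends to $0$ in $Y([-T\eps_k,T\eps_k])$.

Now consider $|t|\ge T\eps_k$. For $\psi\in C_c^\infty(\RR^n)$ and $q=\frac{2n}{n+2}$, we have $\|T_k\psi\|_{W^{\sigma,q}}\le C_\psi\eps_k^{2-\sigma}$ when $\sigma=0$ or $2$, and so for all $\sigma\in[0,2]$ by interpolation. Thus \eqref{dispersion} and Duhamel's formula give
$$\|V_k(t)\|_{L^{p+1}}\le C\big(\eps_k/|t|\big)^{\frac{n-1}n}\le CT^{-\frac{n-1}n},$$
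with $C$ independent of $k$ and $T$. Using \eqref{interpolation}, we arrive at
$$\limsup_{k\to\infty}\|V_k-T_kV\|_{Y(\RR)}\le CT^{-\alpha\frac{n-1}n}+C\|V\|_{L^p(\{|s|\ge T\},L^{2p})} .$$
The right-hand side tends to $0$ as $T\to\infty$.
\end{proof}

\begin{corollary}
\label{C:Euclid}
Let $V\in L^p(\RR,L^{2p})$ be a global solution of \eqref{NLW_Rn} with data $\phi$. There are solutions $V_k$ of \eqref{LW} on $\RR$, with data $T_k\phi$ and source $\zeta f(V_k)+e_k$, such that
$$\|V_k-T_kV\|_{Y(\RR)}+\|e_k\|_{L^1(\RR,L^2)}\to0 .$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:linear} with $F=\zeta f(V)$. Then
$$\zeta e_k=\big(\eps_k^{-2}T_kf(V)-f(T_kV)\big)+\big(f(T_kV)-f(V_k)\big).$$
The second term tends to $0$ in $L^1L^2$ by \eqref{Holder}. The first one equals $(1-\chi^{p-1})\eps_k^{-2}T_kf(V)$. Its norm is at most $C\|f(V)\|_{L^1(\RR,L^2(|\xi|\ge1/(4\eps_k)))}$, which tends to $0$ by dominated convergence.
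\end{proof}

\subsection{Extraction of one bubble}
We return to the whole range \eqref{hyp}.

\begin{lemma}
\label{L:bubble}
Let $U_k=(U_{k,0},U_{k,1})$ be bounded in $\EEE$, with $\inf_k\|U_{k,0}\|_{L^{p+1}}>0$. After passing to a subsequence and composing each $U_k$ with an element of $\GG$, we can write $U_k=b_k+r_k$, where one of the following holds.
\begin{itemize}
\item[(H)] $b_k=\phi\in\EEE$ does not depend on $k$, $\phi_0\ne0$, and $r_k\rightharpoonup0$ in $\EEE$.
\item[(E)] $p=p_c$, and for some sequence $\eps_k\to0$ we have $b_k=T_k\phi$ with $\phi\in\dot H^1\times L^2$, $\phi_0\neq0$, and $R_kr_k\rightharpoonup0$ in $H^1_{\rm loc}\times L^2_{\rm loc}$.
\end{itemize}
In both cases,
\begin{equation}
\label{decoupling}
\|U_{k,0}\|_\lambda^2=\|b_{k,0}\|_\lambda^2+\|r_{k,0}\|_\lambda^2+o(1),\qquad E(U_k)=E(b_k)+E(r_k)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Localization.} Cover $\HH^n$, with bounded overlap, by images $\BBB_j$ of $\BBB=\{|x-o|<\frac14\}$ under elements of $\GG$. Fix $r$ with $2<r<p+1$. By \eqref{gradient} and the Sobolev inequality on $\BBB_j$,
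$$\|u\|_{L^{p+1}(\BBB_j)}\le C\big(\|y\nabla_zu\|_{L^2(\BBB_j)}+\|Du\|_{L^2(\BBB_j)}+\|u\|_{L^r(\BBB_j)}\big).$$
Since $r>2$ and $\HHH_\lambda\subset L^r$, it follows from \eqref{AB} that $\sum_j\|u\|_{L^{p+1}(\BBB_j)}^r\le C\|u\|_\lambda^r$. Hence
$$P(u)\le C\|u\|_\lambda^r\,\sup_j\|u\|_{L^{p+1}(\BBB_j)}^{p+1-r}.$$
Composing with elements of $\GG$, we may thus assume that $\inf_k\|U_{k,0}\|_{L^{p+1}(\BBB)}>0$.

\emph{Step 2. The two cases.} Extract a weak limit $\phi$ of $U_k$ in $\EEE$. If $\phi_0\neq0$, we are in case (H). By Rellich's theorem this always happens when $p<p_c$.

Otherwise $p=p_c$, and the sequence $\chi U_{k,0}$ is bounded in $\dot H^1(\RR^n)$, tends to $0$ in $L^2(\RR^n)$, and is bounded below in $L^{\frac{2n}{n-2}}(\RR^n)$. By the description of the defect of compactness in the Sobolev embedding \cite{Ge98}, there are $x_k\in\RR^n$ and $\delta_k>0$ such that, along a subsequence,
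$$\delta_k^{\frac{n-2}2}(\chi U_{k,0})(x_k+\delta_k\,\cdot)\rightharpoonup\psi\neq0\quad\text{in }\dot H^1(\RR^n).$$
The $L^2$ norm of the left-hand side is $o(\delta_k^{-1})$, so $\delta_k\to0$. Consequently we may assume that $x_k=(z_k,y_k)$ converges to a point $x_\infty=(z_\infty,y_\infty)$ in the support of $\chi$.

Let $h_k(z,y)=(z_k+y_kz,y_ky)$ and $\eps_k=\delta_k/y_k$, so that $h_k(o+\eps_k\xi)=x_k+\delta_k\xi$. By \eqref{R_bounds}, a subsequence of $R_k(U_k\circ h_k)$ converges weakly in $H^1_{\rm loc}\times L^2_{\rm loc}$ to some $\phi\in\dot H^1\times L^2$. We have $\psi=\chi(x_\infty)y_\infty^{(n-2)/2}\phi_0$, and so $\phi_0\neq0$. Since $R_kT_k\phi=\phi$ on any given ball for large $k$, we are in case (E).

\emph{Step 3. Proof of \eqref{decoupling}.} We claim that
\begin{equation}
\label{orthogonality}
\langle b_{k,0},r_{k,0}\rangle_\lambda\to0,\qquad \langle b_{k,1},r_{k,1}\rangle_{L^2}\to0,\qquad \|b_{k,0}\,r_{k,0}\|_{L^{\frac{p+1}2}}\to0 .
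\end{equation}
Keeping the bounded sequence $r_k$ unchanged, we may replace $\phi$ by a pair of test functions in the definition of $b_k$. In case (E) we also pass to the variable $\xi$. The first two limits then follow from weak convergence, and the third from Rellich's theorem, because $\frac{p+1}2<\frac{2n}{n-2}$. Now \eqref{decoupling} is a consequence of \eqref{orthogonality} and of the elementary inequality
\[\big||b+r|^{p+1}-|b|^{p+1}-|r|^{p+1}\big|\le C|br|\,(|b|+|r|)^{p-1}.\qedhere\]
\end{proof}

The next lemma says that the nonlinear evolution of the remainder stays away from the bubble.

\begin{lemma}
\label{L:weak}
In the setting of Lemma \ref{L:bubble}, assume that the solutions $w_k$ of \eqref{NLW} with data $r_k$ are global, and that $\|w_k\|_{Y(\RR)}+\sup_t\|\vec w_k(t)\|_\EEE$ is bounded. Then $w_k\to0$ in $L^p_{\rm loc}(\RR\times\HH^n)$ in case {\rm(H)}, and $R_kw_k\to0$ in $L^p_{\rm loc}(\RR\times\RR^n)$ in case {\rm(E)}.
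\end{lemma}

\begin{proof}
Consider case (E). By \eqref{R_bounds}, $R_kw_k$ is bounded in $H^1_{\rm loc}\cap L^{p+1}_{\rm loc}(\RR\times\RR^n)$, and so it is relatively compact in $L^p_{\rm loc}$. Let $w$ be a limit point. By Fatou's lemma, $w\in L^p(\RR,L^{2p})$. We pass to the limit in the weak formulation of the Cauchy problem, using \eqref{rescaled} and $R_kr_k\rightharpoonup0$. This gives, in the sense of distributions,
$$(\partial_s^2-\Delta_{\RR^n})(1_{s>0}\,w)=1_{s>0}\,\zeta f(w).$$
A distribution solution of the linear wave equation that vanishes for $s<0$ is determined by its source. Hence $w$ is given for $s>0$ by Duhamel's formula with zero data, and $m(s)=\|w\|_{L^p([0,s],L^{2p})}$ satisfies $m\le Cm^p$. Since $m$ is continuous and $m(0)=0$, we get $m\equiv0$. Negative times are treated in the same way, so $w=0$.

In case (H) the argument is the same, without rescaling.
\end{proof}

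\subsection{Compactness at the critical energy}
We will use the following condition:
\begin{equation}
\label{C}
E_c<\infty,\quad\text{and in addition}\quad E_c<E_W\ \text{ if }\ \zeta=1\text{ and }p=p_c .
\end{equation}
By \eqref{comparison}, it holds if $E_c<E_{\max}$. It also holds under the assumptions of Theorem \ref{T:threshold}.

\begin{prop}
\label{P:compact}
Assume \eqref{C}. Let $u_k$ be trapped solutions such that
$$\limsup_{k\to\infty}E(\vec u_k)\le E_c,\qquad \|u_k\|_{Y(I_{\max}(u_k))}\to\infty,\qquad \inf_k\|u_k(0)\|_{L^{p+1}}>0,$$
where infinite $Y$ norms are allowed. Then there are $h_k\in\GG$ such that a subsequence of $\vec u_k(0)\circ h_k$ converges in $\EEE$.
\end{prop}

\begin{proof}
By \eqref{bound}, Lemma \ref{L:bubble} applies, and we write $\vec u_k(0)=b_k+r_k$ after composing with elements of $\GG$. If case (H) holds and $\liminf\|r_k\|_\EEE=0$, we are done. We assume the contrary and show that $\|u_k\|_{Y(\RR)}$ is bounded for large $k$, which is a contradiction.

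\emph{Step 1. Energies of the two pieces.} Let $E_b=\lim E(b_k)$. It equals $E(\phi)$ in case (H), and $E_{\RR^n}(\phi)$ in case (E) by \eqref{norms}. We claim that $E_b>0$, and that $r_k$ satisfies \eqref{coercive} for large $k$.

Both facts are clear if $\zeta=-1$. If $\zeta=1$, then \eqref{decoupling} and $\phi_0\neq0$ give
$$\lim_k\|b_{k,0}\|_\lambda^2\le N,\qquad \limsup_k\|r_{k,0}\|_\lambda^2<N .$$
Thus Lemma \ref{L:trapping} applies to $r_k$, and to $\phi$ in case (H). In case (E), \eqref{norms} and \eqref{comparison} yield $\|\nabla\phi_0\|_{L^2}\le\|\nabla W\|_{L^2}$, and the sharp Euclidean Sobolev inequality gives
\begin{equation}
\label{coercive_Rn}
E_{\RR^n}(\phi)\ge\frac1n\|\nabla\phi_0\|_{L^2}^2>0 .
\end{equation}
This proves the claim. By \eqref{decoupling} we obtain, for some $c>0$,
\begin{equation}
\label{energies}
\limsup_kE(r_k)\le E_c-E_b<E_c,\qquad E_b\le E_c-c\liminf_k\|r_k\|_\EEE^2 .
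\end{equation}

\emph{Step 2. Evolution of the two pieces.} By \eqref{energies} and the definition of $E_c$, for large $k$ the solutions $w_k$ with data $r_k$ are trapped, global and bounded in $Y(\RR)$. So Lemma \ref{L:weak} applies to them.

In case (H) we have $E(\phi)<E_c$ by \eqref{energies}. The solution $V$ of \eqref{NLW} with data $\phi$ is therefore global and belongs to $Y(\RR)$. We set $V_k=V$ and $e_k=0$.

In case (E), the data $\phi$ satisfies the assumptions of Theorem \ref{T:Rn}. Indeed, if $\zeta=1$, then $E_{\RR^n}(\phi)\le E_c<E_W$, and \eqref{coercive_Rn} gives $\|\nabla\phi_0\|_{L^2}<\|\nabla W\|_{L^2}$. We let $V$ be the corresponding solution of \eqref{NLW_Rn}, and take $V_k$ and $e_k$ from Corollary \ref{C:Euclid}.

\emph{Step 3. Superposition.} We have
\begin{equation}
\label{product}
\|V_kw_k\|_{L^{p/2}(\RR,L^p)}\to0 .
\end{equation}
In case (H), approximate $V$ in $Y(\RR)$ by a test function and use Lemma \ref{L:weak}. In case (E), first replace $V_k$ by $T_kV$, and then $V$ by a test function $\Psi$. By scaling,
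$$\|(T_k\Psi)\,w_k\|_{L^{p/2}L^p}\le C\|\Psi\,R_kw_k\|_{L^{p/2}L^p},$$
which tends to $0$ by Lemma \ref{L:weak}.

Since $p>2$, we have $|f(v+w)-f(v)-f(w)|\le C|vw|(|v|+|w|)^{p-2}$. By \eqref{product} and H\"older's inequality, $\tilde u_k=V_k+w_k$ solves \eqref{NLW} on $\RR$ up to an error that tends to $0$ in $L^1L^2$. It is bounded in $Y(\RR)$ and has the same data as $u_k$. Proposition \ref{P:perturbation} shows that $u_k$ is global and bounded in $Y(\RR)$ for large $k$.
\end{proof}

\begin{corollary}[Critical solution]
\label{C:critical}
If $E_c<E_{\max}$, there is a trapped solution $u_c$ with $E(\vec u_c)\le E_c$ and $\|u_c\|_{Y([0,T_+))}=\infty$.
\end{corollary}

\begin{proof}
By the definition of $E_c$, there are trapped solutions $u_k$ with $E(\vec u_k)\le E_c+\frac1k$ and $\|u_k\|_{Y(I_{\max})}>k$. By \eqref{bound} and Lemma \ref{L:small}, after translating in time we may assume that $\|u_k(0)\|_{L^{p+1}}$ is bounded below. Proposition \ref{P:compact} provides a limit $\vec u_c(0)\in\KKK$ of $\vec u_k(0)\circ h_k$, with energy at most $E_c$.

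If $\|u_c\|_{Y(I_{\max})}$ were finite, $u_c$ would be global, and Proposition \ref{P:perturbation} would bound $\|u_k\|_{Y(\RR)}$. So this norm is infinite, and it remains to reverse time if necessary.
\end{proof}

\section{Rigidity}
\label{S:rigidity}

Set
$$\theta=\rho\,\frac{p-1}{p+1},\qquad G(u)=A(u)-\zeta\theta P(u).$$
Since $p\le p_c$, we have $0<\theta\le\frac{n-1}n<1$. The functional $G$ is continuous on $\HHH_\lambda$ and invariant under $\GG$.

\subsection{The virial identity}

\begin{lemma}
\label{L:virial}
Let $u$ be a solution of \eqref{NLW} and $M(t)=\int\partial_tu\,Du\,d\mu$. Then
$$|M(t)|\le\frac12\|\vec u(t)\|_\EEE^2,\qquad M(t_2)-M(t_1)=\int_{t_1}^{t_2}G(u(t))\,dt .$$
\end{lemma}

\begin{proof}
The bound follows from \eqref{AB}. For the identity, first let $u$ solve \eqref{LW} with smooth, compactly supported data and source. By \eqref{Laplacian},
$$M'=\int\Big(\partial_tu\,D\partial_tu+\big(D^2u+y^2\Delta_zu-(\rho^2-\lambda)u+F\big)Du\Big)\,d\mu .$$
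As $D$ is skew-symmetric, the integrals of $\partial_tu\,D\partial_tu$, $D^2u\,Du$ and $u\,Du$ vanish. Moreover $yD=(D-1)y$ as operators, so that
$$\int y^2\Delta_zu\,Du\,d\mu=-\int y\nabla_zu\cdot(D-1)(y\nabla_zu)\,d\mu=A(u).$$
Therefore
\begin{equation}
\label{virial_linear}
M(t_2)-M(t_1)=\int_{t_1}^{t_2}\Big(A(u)+\int F\,Du\,d\mu\Big)\,dt .
\end{equation}
Both sides depend continuously on the data in $\EEE$ and on $F\in L^1L^2$. Hence \eqref{virial_linear} holds for solutions of \eqref{NLW}, with $F=\zeta f(u)$.

For almost every $t$ we have $u(t)\in\HHH_\lambda\cap L^{2p}$. At such a time, $g=|u|^{p+1}$ and $y\partial_yg=(p+1)f(u)(Du+\rho u)$ both belong to $L^1(d\mu)$, and an integration by parts in $y$ gives $\int y\partial_yg\,d\mu=2\rho\int g\,d\mu$. Thus
\[\int f(u)\,Du\,d\mu=\Big(\frac{2\rho}{p+1}-\rho\Big)P(u)=-\theta P(u).\qedhere\]
\end{proof}

\subsection{Sign of the virial functional}
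We first show that \eqref{PS} implies a stronger inequality with the same constant.

\begin{lemma}
\label{L:anisotropic}
For all $u\in\HHH_\lambda$,
\begin{equation}
\label{anisotropic}
S_\lambda\|u\|_{L^{p+1}}^2\le\Big(\frac{A(u)}\theta\Big)^\theta\Big(\frac{B(u)}{1-\theta}\Big)^{1-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume $u\in C_c^\infty$. For $\sigma>0$, let $u_\sigma(z,y)=\sigma^\rho u(\sigma z,y)$. Since $z$ has $2\rho$ components,
$$A(u_\sigma)=\sigma^2A(u),\qquad B(u_\sigma)=B(u),\qquad \|u_\sigma\|_{L^{p+1}}^2=\sigma^{2\theta}\|u\|_{L^{p+1}}^2 .$$
Applying \eqref{PS} and \eqref{AB} to $u_\sigma$, we get $S_\lambda\|u\|_{L^{p+1}}^2\le\sigma^{2-2\theta}A(u)+\sigma^{-2\theta}B(u)$. The infimum of the right-hand side over $\sigma$ is the right-hand side of \eqref{anisotropic}.
\end{proof}

In particular, $A(u)>0$ for $u\neq0$. Let $J(u)=\frac12\|u\|_\lambda^2-\frac1{p+1}P(u)$ be the static part of the focusing energy.

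\begin{lemma}
\label{L:sign}
Let $u\in\HHH_\lambda$ satisfy $\|u\|_\lambda^2\le N$ and $J(u)\le E_*$. Then
\begin{equation}
\label{sign}
\theta P(u)\le\Big(\frac{J(u)}{E_*}\Big)^{\frac{p-1}2}A(u).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $u\neq0$. Set
$$\kappa=\theta(p+1)=\rho(p-1),\qquad \nu=p+1-\kappa .$$
Then $\nu>0$, and the assumption $p\ge1+\frac4{n-1}$ means exactly that $\kappa\ge2$. Introduce the positive numbers
$$a=\frac{A(u)}{\theta N},\qquad b=\frac{B(u)}{(1-\theta)N},\qquad c=\frac{P(u)}N,\qquad j=\frac{J(u)}{E_*}.$$
Since $S_\lambda=N^{\frac{p-1}{p+1}}$, inequality \eqref{anisotropic} and the definition of $J$ become
\begin{equation}
\label{abc}
c^2\le a^\kappa b^\nu,\qquad \kappa a+\nu b-2c=(p-1)j .
\end{equation}
We must show that $c\le j^{\frac{p-1}2}a$.

\emph{Case 1: $c\le a$.} By \eqref{abc}, $(\kappa-2)a+\nu b\le(p-1)j$. The weights $\kappa-2$ and $\nu$ are nonnegative and add up to $p-1$. The arithmetic-geometric mean inequality gives $a^{\kappa-2}b^\nu\le j^{p-1}$. Hence $c^2\le j^{p-1}a^2$, as required.

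\emph{Case 2: $c>a$.} Choose $s\in(0,1)$ with $s^{p-1}c=a$, so that $\theta P(su)=A(su)>0$. By Lemma \ref{L:trapping}, $P(u)\le\|u\|_\lambda^2$, and so $\tau\mapsto J(\tau u)$ is strictly increasing on $[0,1]$. Thus $J(su)<E_*$. Case 1 applies to $su$ and gives $\theta P(su)<A(su)$. This is a contradiction, so Case 2 does not occur.
\end{proof}

\begin{corollary}
\label{C:Morawetz}
Let $u$ be a trapped solution. Then $G(u(t))\ge0$ for all $t$, and
$$\int_{I_{\max}}G(u(t))\,dt<\infty .$$
If $u(t)\neq0$ and $G(u(t))=0$ for all $t$ in an interval of positive length, then $\zeta=1$ and $\vec u=(Q,0)$ on this interval, for some $Q\in\QQQ$.
\end{corollary}

\begin{proof}
The sign of $G$ is clear if $\zeta=-1$, and follows from \eqref{sign} if $\zeta=1$. The integral is finite by Lemma \ref{L:virial} and \eqref{bound}.

Suppose now that $G(u(t))=0$ and $u(t)\neq0$ on an interval. Then $\zeta=1$, and \eqref{sign} forces $J(u(t))=E_*$. As $E(\vec u)\le E_*$, we get $\partial_tu=0$. So $u$ is a static solution $Q$ on the interval. Testing its equation against $Q$ gives $\|Q\|_\lambda^2=P(Q)$, and this common value is $N$ because $J(Q)=E_*$.
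\end{proof}

\subsection{End of the proofs}

\begin{prop}
\label{P:rigidity}
Assume \eqref{C}. Let $u$ be a trapped solution with $E(\vec u)\le E_c$ and $\|u\|_{Y([0,T_+))}=\infty$. Then $\zeta=1$, $E(\vec u)=E_*$, $T_+=\infty$, and the distance from $\vec u(t)$ to $\QQQ\times\{0\}$ tends to $0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $K=\sup_t\|\vec u(t)\|_\EEE$, and fix $\eta>0$ with $\eta\le\eta(K)$ and $\eta^{p+1}<N$. By Lemma \ref{L:small}, applied on the intervals $[t,T_+)$, there exist sequences $t_k\to T_+$ such that
\begin{equation}
\label{large}
\|u(t_k)\|_{L^{p+1}}\ge\eta .
\end{equation}
Take any such sequence. Proposition \ref{P:compact} applies to the solutions $u(t_k+\cdot)$. Along a subsequence, $\vec u(t_k)\circ h_k$ converges to a limit in $\KKK$, for some $h_k\in\GG$. Let $U$ be the solution with this limit as initial data. Since $U(0)\neq0$, there is $\tau>0$ such that $U(t)$ is defined and nonzero for $t\in[0,\tau]$.

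By Proposition \ref{P:perturbation}, $t_k+\tau<T_+$ for large $k$, and $\vec u(t_k+t)\circ h_k\to\vec U(t)$ uniformly on $[0,\tau]$. The first fact shows that $T_+=\infty$. The second, together with the invariance of $G$ under $\GG$ and Corollary \ref{C:Morawetz}, gives
$$\int_0^\tau G(U(t))\,dt=\lim_{k\to\infty}\int_{t_k}^{t_k+\tau}G(u(t))\,dt=0 .$$
We now apply Corollary \ref{C:Morawetz} to $U$. It shows that $\zeta=1$ and $\vec U(0)\in\QQQ\times\{0\}$. In particular $E(\vec u)=E_*$.

The set $\QQQ$ is invariant under $\GG$. We have therefore shown that every sequence $t_k\to\infty$ satisfying \eqref{large} has a subsequence along which $\vec u(t_k)$ approaches $\QQQ\times\{0\}$. Along this subsequence, $P(u(t_k))\to N>\eta^{p+1}$. It follows that the continuous function $\|u(t)\|_{L^{p+1}}$ does not take the value $\eta$ for large $t$, and hence that it eventually stays above $\eta$. So every sequence $t_k\to\infty$ satisfies \eqref{large} for large $k$, and the proof is complete.
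\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} \eqref{I:scatt} and of Theorem \ref{T:defoc}]
Suppose that $E_c<E_{\max}$. Then \eqref{C} holds, and Proposition \ref{P:rigidity} applies to the solution $u_c$ of Corollary \ref{C:critical}. It gives $\zeta=1$ and $E_*=E(\vec u_c)\le E_c<E_*$, which is absurd.

Hence $\Theta(E)<\infty$ for all $E<E_{\max}$, and Proposition \ref{P:LWP} yields global existence and scattering. The assertion $\|u_0\|_\lambda^2\neq N$ in Theorem \ref{T:main} follows from Lemma \ref{L:trapping}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:threshold}]
We now know that $E_c=E_*$. Condition \eqref{C} holds and $u$ is trapped. If $\|u\|_{Y([0,T_+))}$ is finite, then $u$ scatters forward in time by Proposition \ref{P:LWP}. If it is infinite, Proposition \ref{P:rigidity} gives the other alternative. In both cases $T_+=\infty$. Negative times follow by time reversal.
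\end{proof}

\section{Blow-up}
\label{S:blowup}

We prove Theorem \ref{T:main} \eqref{I:blow}. When $\lambda=\rho^2$ the solution need not belong to $L^2$, so we apply the concavity method to its difference with a fixed small function.

\emph{Step 1. Lower bounds.} Write $E=E(u_0,u_1)<E_*$. By Lemma \ref{L:trapping} and continuity, $\|u(t)\|_\lambda^2>N$ on $I_{\max}$. Conservation of energy reads
\begin{equation}
\label{P_energy}
\frac{P(u)}{p+1}=\frac12\|\partial_tu\|_{L^2}^2+\frac12\|u\|_\lambda^2-E .
\end{equation}
It implies
\begin{equation}
\label{P_lower}
P(u)\ge\frac{p+1}2\|u\|_\lambda^2-\frac{p-1}2N\ge\|u\|_\lambda^2>N .
\end{equation}

\emph{Step 2. A differential inequality.} For $\delta>0$, set
$$\beta=(p+1)\big(1-2\delta N^{-1/2}\big),\qquad \gamma=\Big(\frac\beta2-1\Big)N-\beta E .$$
As $\delta\to0$, we have $\beta\to p+1$ and $\gamma\to(p+1)(E_*-E)$. We fix $\delta$ so small that $\beta>2$ and $\gamma>0$.

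Choose $\varphi\in C_c^\infty$ such that $w=u_0-\varphi$ satisfies $\|w\|_\lambda\le\delta$. Then
$$v(t)=u(t)-w=\varphi+\int_0^t\partial_tu(s)\,ds$$
is continuous with values in $\HHH_\lambda\cap L^2=H^1$, and $C^1$ with values in $L^2$. The function $H(t)=\|v(t)\|_{L^2}^2$ is therefore $C^2$, with $H'=2\int v\,\partial_tu\,d\mu$ and
$$\frac12H''=\|\partial_tu\|_{L^2}^2-\|u\|_\lambda^2+P(u)+\langle u,w\rangle_\lambda-\int f(u)\,w\,d\mu .$$
By \eqref{PS} and \eqref{P_lower},
$$|\langle u,w\rangle_\lambda|\le\delta N^{-1/2}P(u),\qquad \Big|\int f(u)\,w\,d\mu\Big|\le\delta S_\lambda^{-1/2}P(u)^{\frac p{p+1}}\le\delta N^{-1/2}P(u).$$
Using \eqref{P_energy} and $\|u\|_\lambda^2>N$, we obtain
\begin{equation}
\label{concavity}
\frac12H''\ge\|\partial_tu\|_{L^2}^2-\|u\|_\lambda^2+\frac\beta{p+1}P(u)\ge\Big(1+\frac\beta2\Big)\|\partial_tu\|_{L^2}^2+\gamma .
\end{equation}

\emph{Step 3. Conclusion.} Suppose that $T_+=\infty$. By \eqref{concavity}, $H$ and $H'$ are positive on some half-line $[t_0,\infty)$. The Cauchy--Schwarz inequality gives $(H')^2\le4H\|\partial_tu\|_{L^2}^2$, and hence
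$$HH''\ge\frac{\beta+2}4(H')^2 .$$
Thus $H^{-(\beta-2)/4}$ is positive and concave on $[t_0,\infty)$, with negative derivative at $t_0$. This is impossible, so $T_+$ is finite. Reversing time, we see that $T_-$ is finite as well.\qed

\end{document}
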